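\documentclass{llncs}
\usepackage{amsmath,amssymb}

\def\MST{\mbox{MST}}
\def\exc{\mathrm{exc}}

\title{Optimal Light Spanners in Bounded Pathwidth and Bounded Treewidth Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A $(1+\epsilon)$-spanner of an edge-weighted graph is a spanning subgraph that stretches no distance by more than a factor $1+\epsilon$. Its \emph{lightness} is its weight divided by that of a minimum spanning tree. Grigni and Hung obtained lightness $O(k^3/\epsilon)$ for graphs of pathwidth $k$. Later work gave $O(k^2/\epsilon)$ and, up to logarithmic factors, $k/\epsilon+1/\epsilon^2$.

We prove that the greedy spanner has lightness $O(k/\epsilon)$ in these graphs, which is optimal in both parameters. We also determine the optimal lightness for treewidth $k\geq 4$: it is $\Theta(\epsilon^{-1}(k+\epsilon^{-1})\log\min(k,\epsilon^{-1}))$. The upper bound needs only that every minor has at most $k$ edges per vertex. In particular, every graph family with a forbidden minor has spanners of lightness $O(1/\epsilon^2)$, with no logarithmic factor.
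\end{abstract}

\section{Introduction}

\subsection{Light Spanners}

Let $G$ be a connected undirected graph with edge weights $w(e)\geq0$ and shortest path metric $d_G$. A spanning subgraph $G'$ is a \emph{$(1+\epsilon)$-spanner} if $d_{G'}\leq(1+\epsilon)\,d_G$ on all pairs of vertices. Its \emph{lightness} is $w(G')/\MST(G)$, where $w(G')$ is its total weight and $\MST(G)$ is the weight of a minimum spanning tree. For a graph family, we ask for the least lightness that can be guaranteed for all its members and all their weightings.

For planar graphs the answer is $\Theta(1/\epsilon)$~\cite{ADDJS}. Grigni and Hung~\cite{GH} proved the bound $O(k^3/\epsilon)$ for pathwidth $k$, as a step towards the conjecture that forbidding any minor makes the lightness independent of the size of the graph. Borradaile and Le~\cite{BL} improved their bound to $O(k^2/\epsilon)$. Borradaile, Le and Wulff-Nilsen~\cite{BLW} then proved the conjecture, with lightness $O(r\sqrt{\log r}\cdot\epsilon^{-3}\log(1/\epsilon))$ for $K_r$-minor-free graphs.

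The best bounds we know of for such graphs are due to Le and Solomon~\cite{LS}. Their upper bound is $\tilde O(r/\epsilon+1/\epsilon^2)$, where $\tilde O$ hides factors polylogarithmic in $r$ and $1/\epsilon$. Their lower bound is $\Omega(r/\epsilon+1/\epsilon^2)$ for $r\geq6$, and its second term already occurs at treewidth four.

\subsection{Motivation}

These results leave two questions. For pathwidth $k$ there are two incomparable upper bounds, $O(k^2/\epsilon)$ and $\tilde O(k/\epsilon+1/\epsilon^2)$; can a single bound be linear in both $k$ and $1/\epsilon$? For bounded treewidth and forbidden minors, are the logarithmic factors really needed?

The second question matters for the metric traveling salesman problem. On a fixed family with a forbidden minor, spanners of lightness $f(\epsilon)$ combine with the contraction decomposition of Demaine \emph{et al.}~\cite{DHK} to give an approximation scheme running in time $2^{O(f(\epsilon/2)/\epsilon)}n^{O(1)}$ (see~\cite[Sect.~1.2]{GH}). So every factor in the lightness appears in the exponent.

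\subsection{Our Work}

We answer both questions. Logarithms are to base two, and all hidden constants in the statements below are absolute.

\begin{theorem}\label{thm:main}
For every $\epsilon>0$, the greedy $(1+\epsilon)$-spanner of a graph of pathwidth $k$ has lightness $1+O(k/\epsilon)$.
\end{theorem}

A standard example shows that $\Omega(k/\epsilon)$ is necessary for all $k\geq2$ and $\epsilon\leq1$; we recall it in Section~\ref{sec:lower}.

The \emph{minor density} of $G$ is the largest ratio $|E(H)|/|V(H)|$ over its simple minors $H$. It is at most the treewidth of $G$. Put
\[
F(k,\epsilon)=\frac1\epsilon\Bigl(k+\frac1\epsilon\Bigr)\log\min\Bigl(k,\frac1\epsilon\Bigr).
\]

\begin{theorem}\label{thm:minor}
For $k\geq2$ and $0<\epsilon\leq1/2$, the greedy $(1+\epsilon)$-spanner of a graph of minor density at most $k$ has lightness $O(F(k,\epsilon))$.
\end{theorem}

\begin{theorem}\label{thm:lower}
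For $k\geq4$ and $0<\epsilon\leq1/2$, there is an edge-weighted graph of treewidth at most $k$ in which every $(1+\epsilon)$-spanner has lightness $\Omega(F(k,\epsilon))$.
\end{theorem}

Thus the natural guess $O(k/\epsilon+1/\epsilon^2)$ is false for treewidth $k$. When $k$ is at least a fixed power of $1/\epsilon$, Theorem~\ref{thm:minor} has the same form as the bound of~\cite{LS}, and the new point is that a logarithmic factor is necessary. For smaller $k$ the logarithm of $1/\epsilon$ is replaced by that of $k$.

A $K_r$-minor-free graph has minor density $O(r\sqrt{\log r})$~\cite{Kos,Tho}, and a graph of treewidth at most $r-2$ is $K_r$-minor-free. This gives the following.

\begin{corollary}
For $r\geq6$ and $\epsilon\leq1/(r\sqrt{\log r})$, the optimal lightness for $K_r$-minor-free graphs is $\Theta(\epsilon^{-2}\log r)$.
\end{corollary}

In particular, the scheme above runs in time $2^{O(1/\epsilon^3)}n^{O(1)}$ for each fixed $r$. For larger $\epsilon$, our two bounds for $K_r$-minor-free graphs differ by a factor $O(\sqrt{\log r})$, and we have not closed that gap.

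Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. In place of the charging schemes of~\cite{GH,BL}, we use a packing of squares in a torus. Theorem~\ref{thm:minor} is proved in Section~\ref{sec:minor}. From~\cite{BLW,LS} we take the ideas of contracting small clusters to get a simple minor at each scale, and of paying for edges from a potential that decreases with the scale. To avoid the logarithmic loss we treat many scales together, summing the slack in triangle inequalities along a curve as in the analyst's traveling salesman theorem~\cite{Jon,Sch}. Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}.

\section{Preliminaries}

\subsection{Greedy Spanners and Forced Edges}

The greedy algorithm of Alth\"ofer \emph{et al.}~\cite{ADDJS} starts from an edgeless graph $G'$ and scans the edges in order of non-decreasing weight. It adds $e=uv$ when $d_{G'}(u,v)>(1+\epsilon)w(e)$. The result is a $(1+\epsilon)$-spanner. It includes every edge that Kruskal's algorithm accepts, so $\MST(G')=\MST(G)$.

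A \emph{detour} for an edge $e$ is a path between its ends that avoids $e$. We call $e$ \emph{forced} if all its detours are longer than $(1+\epsilon)w(e)$. A forced edge is a shortest path, and it belongs to every $(1+\epsilon)$-spanner.

\begin{lemma}[\cite{ADDJS}]\label{lem:greedy}
Every edge of the greedy spanner $G'$ is forced in $G'$.
\end{lemma}
\begin{proof}
Let $e$ lie on a cycle $C$ of $G'$, and let $f$ be the last edge of $C$ to be added. Then $w(C-e)\geq w(C-f)>(1+\epsilon)w(f)\geq(1+\epsilon)w(e)$.
\qed
\end{proof}

Pathwidth and minor density do not increase when we pass to a minor. For the upper bounds we may therefore replace $G$ by its greedy spanner and contract the edges of weight zero. So in Sections~\ref{sec:main} and~\ref{sec:minor}, \emph{every edge of $G$ is forced and has positive weight}. We fix a minimum spanning tree $T$, and our task is to bound $w(G-T)$, the weight of the edges outside $T$.

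\subsection{Bounded Pathwidth and Height Functions}

If $G$ has pathwidth $k$, we can give each vertex $v$ a closed real interval $I_v$ so that adjacent vertices have intersecting intervals, and no point is in more than $k+1$ intervals. We may take all the endpoints to be distinct.

Let $S$ be a circle of circumference $W$, and write $|x-x'|$ for distance along $S$. A \emph{height function of multiplicity $M$} is a continuous piecewise linear map $h:S\to\mathbb{R}$ that takes no value more than $M$ times, and whose local extrema have distinct values. We call its local maxima \emph{peaks} and its local minima \emph{pits}.

The \emph{reach} $\ell(a)$ of a peak $a$ is its distance to the set $\{h>h(a)\}$, or $W/2$ if that set is empty. Its \emph{bar} $B(a)$ is the set of $t\leq h(a)$ such that $a$ is the highest point of its component of $\{h\geq t\}$. This is an interval $(\beta(a),h(a)]$, and $\beta(a)=-\infty$ only for the highest peak. (Bars are the persistence intervals of~\cite{ELZ}.) The reach and the bar of a pit are defined in the same way, with all height comparisons reversed. A peak $a$ and a pit $b$ \emph{cross} if $h(b)\in B(a)$ and $h(a)\in B(b)$.

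\section{Main Argument}\label{sec:main}

Suppose $G$ has $n\geq2$ vertices and pathwidth $k$. We first convert $T$ into a height function, in two steps.

\emph{Drawing the Tree.} For each edge $e=uv$ of $T$, choose a short interval $[t_e,t'_e]\subset I_u\cap I_v$. We make these pairwise disjoint and free of endpoints of the vertex intervals. For each vertex $v$, take a segment $\sigma_v$ of length $w(T)/(2n)$, with a height that varies linearly over $I_v$. For each edge $e=uv$ of $T$, join the point of $\sigma_u$ at height $t_e$ to the point of $\sigma_v$ at height $t'_e$ by a segment of length $w(e)$, again with linear height. We obtain a tree of total length $\frac32w(T)$ and maximum degree three. It has at most $k+2$ points at each height, and its leaves and branch points have distinct heights.

\emph{Touring the Tree.} An Euler tour of this tree is a circle $S$ of circumference $W=3w(T)$, and it inherits the heights. It has one local extremum at each leaf, one at each branch point, and no others. So we have a height function $h$ of multiplicity $M=2k+5$. If $x,x'\in S$ visit $\sigma_u,\sigma_{u'}$, then $d_T(u,u')\leq|x-x'|$. For each edge $e=uv$ of $G-T$, we choose points $x_e,y_e\in S$ that visit $\sigma_u,\sigma_v$ at a common height.

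\begin{proof}[of Theorem~\ref{thm:main}]
For $e\in G-T$ put $r_e=\epsilon w(e)/4$. Since $e$ is forced, $r_e<w(T)/4<W/2$. Consider the squares
\[
Q_e=[x_e-r_e,\,x_e+r_e]\times[y_e-r_e,\,y_e+r_e]\subset S\times S .
\]
They are pairwise disjoint. Indeed, suppose $Q_e$ meets $Q_f$, where $e\neq f$ and $w(f)\leq w(e)$. Then $|x_e-x_f|$ and $|y_e-y_f|$ are at most $\epsilon w(e)/2$. So $f$ and two paths of $T$ give a detour for $e$ of length at most $(1+\epsilon)w(e)$, a contradiction.

By Lemma~\ref{lem:squares} (below), $\frac\epsilon4\,w(G-T)\leq194MW=O(k)\cdot w(T)$.
\qed
\end{proof}

\begin{lemma}\label{lem:squares}
Let $h$ be a height function of multiplicity $M$. If disjoint squares $Q_e$ have radii $r_e<W/2$ and centers $(x_e,y_e)$ with $h(x_e)=h(y_e)$, then $\sum_e r_e\leq194MW$.
\end{lemma}
\begin{proof}
For $0<s<r_e$, let $U_s=[x_e-s,x_e+s]$ and $V_s=[y_e-s,y_e+s]$. On the boundary of $U_s\times V_s$, the function $h(x)-h(y)$ either vanishes somewhere, or is always negative, or is always positive. In each case we bound the measure of the values of $s$, summed over~$e$.

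Let $Z=\{(x,y):h(x)=h(y)\}$, and let $X_e$ be the projection of $Z\cap Q_e$ to the first coordinate. If $Z$ meets a vertical side of $U_s\times V_s$, then $x_e+s$ or $x_e-s$ is in $X_e$. Each vertical line has at most $M$ points of $Z$ and the squares are disjoint, so the sets $X_e$ have total measure at most $MW$. Horizontal sides are similar. Thus the first case contributes at most $2MW$.

In the second case, let $a$ be the highest point of $U_s$ and $b$ the lowest point of $V_s$. Then
\[
h(x_e\pm s)<h(b)\leq h(y_e)=h(x_e)\leq h(a)<h(y_e\pm s).
\]
So $a$ is a peak. Its component of $\{h\geq h(b)\}$ lies inside $U_s$, and hence $h(b)\in B(a)$. Likewise $b$ is a pit and $h(a)\in B(b)$, so $a$ and $b$ cross.

Suppose two values $s<s'$ give the same pair $(a,b)$. Then $a\in U_s$, and $U_{s'}$ has no point higher than $a$, so $s'-s\leq\ell(a)$. Likewise $s'-s\leq\ell(b)$. Also the point $(a,b)$ lies in only one square. So each crossing pair accounts for measure at most $\min(\ell(a),\ell(b))$. By Lemma~\ref{lem:cross} (below), the second case contributes at most $96MW$. The third case is the same with the coordinates exchanged.
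\qed
\end{proof}

\begin{lemma}\label{lem:cross}
The sum of $\min(\ell(a),\ell(b))$ over all crossing pairs is at most $96MW$.
\end{lemma}
\begin{proof}
A peak or pit has \emph{class} $i$ if its reach is in $[2^i,2^{i+1})$. Let $n_i(t)$ count the peaks of class $i$ whose bars contain $t$. Then $\sum_i n_i(t)$ is the number of components of $\{h\geq t\}$, which is at most $M$. For a peak $a$ of class $i=i(a)$, define
\[
\alpha(a)=\min_{t\in B(a)}n_i(t).
\]
Define $\alpha$ on pits in the same way, by counting pits. We establish two facts for peaks; by symmetry they also hold for pits.

The first fact is
\begin{equation}\label{eq:budget}
\sum_a 2^{i(a)}\alpha(a)\leq2MW .
\end{equation}
For a peak $a$ of class $i$, there is an arc $P_a$ of length $2^i$ that starts at $a$ and has all its heights in $[\beta(a),h(a)]$. For the highest peak any such arc will do. For another peak, start towards a higher point in its component of $\{h\geq\beta(a)\}$, and use $2^i\leq\ell(a)$. All but finitely many $x\in P_a$ have $h(x)\in B(a)$, so
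\[
2^i\alpha(a)\leq\int_{P_a}n_i(h(x))\,dx .
\]
Two peaks of class $i$ are at least $2^i$ apart, since one is higher than the other. Hence almost every point lies in at most two arcs of class $i$. Summing over peaks bounds the left side of~\eqref{eq:budget} by $2\int_S\sum_i n_i(h(x))\,dx\leq2MW$.

The second fact is that, for any $t$ and any $z>0$, at most $2z$ peaks $a$ of class $i$ have both $t\in B(a)$ and $\alpha(a)\leq z$. For each such peak choose $t_a\in B(a)$ with $n_i(t_a)\leq z$. Among the peaks with $t_a\leq t$, the largest $t_a$ lies in all their bars, so there are at most $z$ of them. The same holds for those with $t_a>t$.

Now let $a$ and $b$ cross, with classes $i$ and $j$. Charge the pair to $a$ if $2^{j/2}\alpha(b)\leq2^{i/2}\alpha(a)$, and to $b$ otherwise. Every pit crossing $a$ has $h(a)$ in its bar. By the second fact, at most $2\cdot2^{(i-j)/2}\alpha(a)$ pits of class $j$ are charged to $a$. Each costs less than $2\cdot2^{\min(i,j)}$. So the total charge on $a$ is at most
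\[
4\cdot2^i\alpha(a)\sum_j2^{-|i-j|/2}\leq24\cdot2^i\alpha(a).
\]
By~\eqref{eq:budget}, the peaks receive at most $48MW$ in all. So do the pits.
\qed
\end{proof}

\section{Graphs with Forbidden Minors}\label{sec:minor}

Now suppose $G$ has minor density at most $k$, where $k\geq2$. We write $d$ for $d_G$, and begin with some reductions.

\emph{Rounding.} We may assume $1/\epsilon$ is a power of two. Decreasing $\epsilon$ by less than half keeps all edges forced, and changes $F(k,\epsilon)$ by a bounded factor.

\emph{Windows.} For an integer $q$, \emph{window $q$} consists of the edges $e\in G-T$ with $2^{14}\epsilon^{-q-1}\leq w(e)<2^{14}\epsilon^{-q-2}$.

\emph{Short Tree Edges.} We subdivide the edges of $T$ until their weights are at most $\epsilon^{-q}$ for every nonempty window $q$. The edges of $G-T$ remain forced. The minor density remains at most $k$, because any new minor created by one subdivision is an old minor plus a vertex of degree at most two.

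A subgraph is \emph{$\rho$-dominating} if every vertex of $G$ is within distance $\rho$ of it. Let $\Phi(\rho)$ be the least weight of a connected $\rho$-dominating subgraph. This function is non-increasing, with values in $[0,w(T)]$. Put $\Delta_q=\Phi(\epsilon^{-q})-\Phi(\epsilon^{-q-25})$.

\begin{proof}[of Theorem~\ref{thm:minor}]
We will split window $q$ into $\log(1/\epsilon)$ scales, and call each of its edges either far or near. Lemmas~\ref{lem:far} and~\ref{lem:near} (below) bound the two kinds, and together show that the window has weight
\[
O\Bigl(\frac{k\log(1/\epsilon)}{\epsilon}+\frac{\log\min(k,1/\epsilon)}{\epsilon^2}\Bigr)\cdot\Delta_q .
\]
This is $O(F(k,\epsilon))\cdot\Delta_q$, since $k\log(1/\epsilon)=O(\epsilon^{-1}\log k)$ when $2\leq k\leq1/\epsilon$. Finally, $\sum_q\Delta_q\leq25\,w(T)$ by telescoping.
\qed
\end{proof}

\subsection{Walks and Nets}

Fix a nonempty window. By rescaling the weights we may assume $q=0$; we write $\Delta$ for $\Delta_0$. A \emph{scale} is a power of two $L$ with $2^{14}/\epsilon\leq L<2^{14}/\epsilon^2$. Let $E_L$ be the set of edges of $G-T$ with weight in $[L,2L)$. Put $\Lambda=2^{22}/\epsilon^2$. Then $256L\leq\Lambda$ for every scale, and $2\Lambda\leq\epsilon^{-25}$. Therefore
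\begin{equation}\label{eq:dom}
w(X)\geq\Phi(1)-\Delta\quad\mbox{for every connected $2\Lambda$-dominating subgraph $X$.}
\end{equation}

\begin{lemma}\label{lem:walks}
There is a family of $m$ walks in $G$ with these properties.
\begin{description}
\item[\textnormal{(a)}] Their edges have weight at most $3$, and their union is $1$-dominating.
\item[\textnormal{(b)}] Their total length is at most $\Phi(1)+\Delta$.
\item[\textnormal{(c)}] The graph that joins two walks when they share an endpoint is connected.
\item[\textnormal{(d)}] $m\leq2\Delta/L$ for every scale $L$ with $E_L\neq\emptyset$.
\end{description}
\end{lemma}
\begin{proof}
Let $T_0$ be a $1$-dominating tree of weight $\Phi(1)$. Deleting an edge of $T_0$ leaves two parts, and every vertex is within distance $1$ of one of them. Since $T$ is connected and its edges weigh at most $1$, the parts are within distance $3$ of each other. By minimality, the deleted edge weighs at most $3$.

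Root $T_0$. Let $T_1$ be the subtree formed by the root and the vertices having a descendant at $T_0$-distance at least $\Lambda$. It is $(\Lambda+4)$-dominating, so $w(T_0)-w(T_1)\leq\Delta$ by~\eqref{eq:dom}. Below each non-root leaf of $T_1$ is a path of length at least $\Lambda$, and these paths are disjoint. So there are at most $\Delta/\Lambda$ such leaves.

Cut $T_1$ at its root and its branch points into at most $2\Delta/\Lambda$ paths. If $T_1$ is just the root, take one trivial path instead. Splice an Euler tour of each subtree hanging from $T_1$ into a path through its point of attachment. The resulting walks satisfy (a)--(c).

Property (d) is immediate unless $T_1$ is just the root. In that case $\Delta=w(T_0)$, and an edge of $E_L$ shows that $w(T_0)\geq L-2\geq L/2$.
\qed
\end{proof}

For a walk $\gamma$ of length $|\gamma|$ and an integer $j\geq0$, let $\gamma(j)$ be the last vertex reached within length $j$. For $j<0$ let $\gamma(j)=\gamma(0)$. The subwalk from $\gamma(j)$ to $\gamma(j')$, where $j\leq j'$, has length at most $j'-j+3$. A \emph{position} is a pair $(\gamma,j)$ with $0\leq j\leq\lceil|\gamma|\rceil$; when measuring distances we identify it with the vertex $\gamma(j)$. Every vertex of $G$ is within distance $2$ of a position.

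Fix a scale $L$ and put $\delta=\epsilon L/100$, so $\delta>100$. Choose a maximal set $N$ of positions at pairwise distance at least $\delta$; these are the \emph{net points}. Every vertex is within $2\delta$ of a net point. Two net points on one walk have indices differing by at least $\delta/2$. So an interval $I$ of indices on one walk satisfies
\begin{equation}\label{eq:net}
|N\cap I|\leq1+200|I|/(\epsilon L),
\end{equation}
where $|I|$ is its length.

Assign each vertex to its nearest net point, breaking ties by a fixed order on $N$. The classes are connected. We define a graph $H_L$ on $N$, with one edge $xy$ for each $e=uv\in E_L$, where $u,v$ are assigned to $x,y$. We give this edge the weight $w(e)$. Note that $|d(x,y)-w(e)|\leq4\delta$, so $0.98L\leq d(x,y)\leq3L$.

\begin{lemma}\label{lem:net}
\textnormal{(a)} If $xy$ and $xy'$ are distinct edges of $H_L$, then $d(y,y')\geq\epsilon L/2$. Hence $H_L$ is a simple minor of $G$.

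\noindent\textnormal{(b)} If $xy$ is an edge of $H_L$, and a vertex $z$ is at distance at least $\epsilon L/2$ from both $x$ and $y$, then $d(x,z)+d(z,y)\geq d(x,y)+\epsilon L/2$.
\end{lemma}
\begin{proof}
(a) Let the edges come from $e=uv$ and $f=u'v'$, with $w(f)\leq w(e)$. If $d(y,y')<\epsilon L/2$, then $d(u,u')+d(v,v')<\epsilon L/2+8\delta<\epsilon w(e)$. The two shortest paths are too short to contain $e$. With $f$ they give a detour shorter than $(1+\epsilon)w(e)$, a contradiction.

(b) Let the edge come from $e=uv$. If shortest paths from $z$ to $u$ and to $v$ both avoid $e$, their total length exceeds $(1+\epsilon)w(e)$. If one uses $e$, their total length is $w(e)+2\min(d(z,u),d(z,v))$. Either way, $d(u,z)+d(z,v)\geq w(e)+\epsilon L-4\delta$. Replacing $u,v$ by $x,y$ gives $d(x,z)+d(z,y)\geq d(x,y)+\epsilon L-12\delta$.
\qed
\end{proof}

An edge of $H_L$ is \emph{near} if its ends are on the same walk, with indices differing by at most $128L$. Otherwise it is \emph{far}.

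\subsection{Far Edges}

We use the following weak form of a known fact about spanning trees with many leaves (compare~\cite{KW}).

\begin{lemma}\label{lem:leaves}
If no spanning tree of a connected simple graph has more than $\lambda$ leaves, then at most $10\lambda$ of its vertices have degree three or more.
\end{lemma}
\begin{proof}
Take a spanning tree with the most leaves. At most $2\lambda$ vertices have tree degree other than two, and they cut the tree into at most $2\lambda$ paths. So at most $10\lambda$ vertices are within two tree edges of one of them.

Suppose some other vertex $v$ has a non-tree edge $vu$. Let the tree path from $v$ to $u$ begin $v,a,b$; all three have tree degree two. Exchange $ab$ for $vu$. Then $a$ becomes a leaf. If $u=b$, no leaf is lost. Otherwise $b$ also becomes a leaf, and only $u$ can be lost. This contradicts maximality.
\qed
\end{proof}

\begin{lemma}\label{lem:far}
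At each scale $L$, the far edges have total weight $O(k/\epsilon)\cdot\Delta$.
\end{lemma}
\begin{proof}
Assume $E_L\neq\emptyset$. Cut each walk at the indices divisible by $64L$ into subwalks called \emph{cells}, and assign position $(\gamma,j)$ to cell number $\lfloor j/(64L)\rfloor$ of $\gamma$. The first and last cells of a walk are \emph{end cells}. Every cell has length at most $65L$, and every non-end cell has length at least $60L$. A cell is \emph{active} if it has been assigned an end of a far edge. Let $s$ be the number of active cells.

Form a simple graph on the cells, joining two of them if they share a vertex or if a far edge runs between them. This graph is connected. A far edge never has its ends in equal or consecutive cells, so each active non-end cell has degree at least three. Choose a spanning tree with the largest number $\lambda$ of leaves. By Lemma~\ref{lem:leaves}, $s\leq2m+10\lambda$.

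Discard the leaves that are not end cells; there are at least $\lambda-2m$ of them. Let $X$ be the union of the remaining cells. Whenever two remaining cells are adjacent in the spanning tree but share no vertex, they are both active, and we add to $X$ a path of length at most $3L$ between them. We add at most $s$ such paths, since these adjacencies form a forest on the active cells.

Now $X$ is connected. Every vertex of a discarded cell is within $68L$ of $X$, so $X$ is $2\Lambda$-dominating. By~\eqref{eq:dom} and Lemma~\ref{lem:walks}(b),
\[
\Phi(1)-\Delta\leq\Phi(1)+\Delta-60L(\lambda-2m)+3Ls .
\]
Hence $s\leq2m+10\lambda\leq22m+\Delta/(3L)+s/2$. By Lemma~\ref{lem:walks}(d), $s=O(\Delta/L)$.

By~\eqref{eq:net}, the active cells hold $O(s/\epsilon)$ net points. The far edges form a simple minor on these points, so there are $O(ks/\epsilon)$ of them. Each weighs less than $2L$.
\qed
\end{proof}

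\subsection{Near Edges}

\begin{lemma}\label{lem:near}
The near edges of all scales in the window have total weight
\[
O\bigl(k\epsilon^{-1}\log(1/\epsilon)+\epsilon^{-2}\log\min(k,1/\epsilon)\bigr)\cdot\Delta .
\]
\end{lemma}
\begin{proof}
Choose $\tau\in\{0,\ldots,\Lambda-1\}$ uniformly at random. On each walk, the \emph{dyadic intervals} are the index intervals $[\tau+c2^i,\tau+(c+1)2^i]$, for integers $c,i$ with $1\leq2^i\leq\Lambda$. A near edge of scale $L$ is \emph{captured} if both its ends lie in one dyadic interval of length $256L$. This has probability at least $1/2$. So we may fix $\tau$ such that the captured edges carry at least half the weight of the near edges.

For $I=[j,j']$ on a walk $\gamma$, let $g(I)=d(\gamma(j),\gamma(j'))$. If $I$ is dyadic with dyadic halves $I^-$ and $I^+$, its \emph{excess} is
\[
\exc(I)=g(I^-)+g(I^+)-g(I)\geq0 .
\]
Unit intervals have excess zero, and only finitely many terms in the sums below are nonzero. Over the dyadic intervals of all the walks,
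\begin{equation}\label{eq:exc}
\sum_I\exc(I)=\sum_{|I|=1}g(I)-\sum_{|I|=\Lambda}g(I)\leq2\Delta .
\end{equation}
Indeed, the sum over unit intervals is at most $\Phi(1)+\Delta$, by Lemma~\ref{lem:walks}(b). The shortest paths realizing the sum over intervals of length $\Lambda$ form a $2\Lambda$-dominating subgraph, which is connected by Lemma~\ref{lem:walks}(c). By~\eqref{eq:dom}, that sum is at least $\Phi(1)-\Delta$.

Fix a scale $L$ and a dyadic interval $J$ of length $256L$. Every subgraph of $H_L$ has a vertex of degree at most $2k$. So we can orient the edges captured in $J$ with all in-degrees at most $2k$. Consider a net point $x$, and let $y_1,\ldots,y_D$ be its out-neighbors that come after it on the walk, in order. Suppose $D\geq1$.

We need one more point $y_0$. Follow the walk from $x$ to $y_1$, stopping at the endpoints of dyadic intervals of length $L/4$. Each step covers distance at most $L/4+3$, while $d(x,y_1)\geq0.98L$. Let $y_0$ be the first stop at distance at least $L/4$ from $x$. It is also at distance at least $L/4$ from $y_1$.

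Apply Lemma~\ref{lem:net}(b) to the edge $xy_i$ with $z=y_{i-1}$. Its hypothesis holds for $i=1$ by the choice of $y_0$, and for $i>1$ by Lemma~\ref{lem:net}(a). We get
\[
d(x,y_{i-1})+d(y_{i-1},y_i)\geq d(x,y_i)+\epsilon L/2\qquad(1\leq i\leq D).
\]
Now consider the sequence $x,y_0,\ldots,y_D$, with the two endpoints of $J$ attached at its ends. Adding the inequalities above shows that its consecutive distances sum to at least $g(J)+D\epsilon L/2$.

On the other hand, start from $J$ and keep bisecting any interval that has one of $x,y_0,\ldots,y_D$ in its interior. The final endpoints refine our sequence. Their consecutive distances sum to $g(J)$ plus the excesses of the bisected intervals. Therefore
\begin{equation}\label{eq:chain}
D\epsilon L/2\leq\sum\bigl\{\exc(I):\ I\subseteq J\mbox{ has one of $x,y_0,\ldots,y_D$ in its interior}\bigr\}.
\end{equation}
The same argument applies to the out-neighbors that come before $x$.

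Sum~\eqref{eq:chain} over all $x$ and both directions. Each $I$ is counted at most $2|N\cap J|=O(1/\epsilon)$ times. If $|I|\leq L/4$, then $y_0$ is never in its interior, so $I$ is counted at most $(2+2k)|N\cap I|$ times. By~\eqref{eq:net}, in both cases the count is $O(k+\epsilon^{-1}\min(1,k|I|/L))$. Each edge weighs less than $2L$, so the edges captured in $J$ have weight
\[
O(1/\epsilon)\cdot\sum_{I\subseteq J}\exc(I)\Bigl(k+\frac1\epsilon\min\Bigl(1,\frac{k|I|}{L}\Bigr)\Bigr).
\]

Finally, sum over $L$ and $J$. A given $I$ lies in at most one $J$ for each scale, and only when $L\geq|I|/256$. Over these scales, the terms $\min(1,k|I|/L)$ sum to $O(\log k)$. They also sum to at most $\log(1/\epsilon)$, the number of scales. The lemma follows from~\eqref{eq:exc}.
\qed
\end{proof}

\section{Lower Bounds}\label{sec:lower}

To show that every spanner is heavy, it suffices to exhibit heavy forced edges. We first recall the standard example for pathwidth, with $k\geq2$ and $\epsilon\leq1$. Take an $n$-vertex path with edges of weight $2\epsilon$, and join each of $k-1$ further vertices to all its vertices by edges of weight $1$. The pathwidth is at most $k$. The $(k-1)n$ added edges are forced, while $\MST\leq2\epsilon n+k$. For large $n$ the lightness is $\Omega(k/\epsilon)$.

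\begin{proof}[of Theorem~\ref{thm:lower}]
Let $\mu=\min(k,1/\epsilon)$. It suffices to obtain each of the bounds $\Omega(k\epsilon^{-1}\log\mu)$ and $\Omega(\epsilon^{-2}\log\mu)$. The first is Lemma~\ref{lem:strands} (below).

The second is trivial if $\epsilon>1/200$. For $4\leq k<96$ it follows from~\cite[Thm.~3.1]{LS}, which gives graphs of treewidth at most four whose $(1+\epsilon)$-spanners all have lightness $\Omega(\epsilon^{-2})$. In the remaining case, increase $\epsilon$ to $1/\lfloor1/\epsilon\rfloor$. Apply Lemma~\ref{lem:chords} (below) with the largest power of two $s$ such that $24s^2\leq k$ and $s\epsilon\leq1/100$. Then $s\geq2$ and $\log s=\Omega(\log\mu)$.
\qed
\end{proof}

\begin{lemma}\label{lem:strands}
For $k\geq4$ and $\epsilon\leq1/2$, some graph of treewidth at most $k$ has forced edges of weight $\Omega(k\epsilon^{-1}\log\min(k,1/\epsilon))\cdot\MST$.
\end{lemma}
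\begin{proof}
Let $D$ be the largest power of two with $D\leq k/2$. Put $m=\lfloor\log\min(D,1/\epsilon)\rfloor\geq1$, and let $n$ be large. Take $2^m$ disjoint paths, called \emph{strands}, indexed by the leaves of a complete binary tree of height $m$. Each strand has unit edges, and vertices numbered $0,\ldots,nD$.

For a node $\nu$ of height $j\geq1$ and each $b\in\{1,\ldots,n\}$, consider the vertices on strands below $\nu$ whose numbers are multiples of $2^j$ in $((b-1)D,bD]$. There are $D/2$ of them below each child of $\nu$. Join these two sets completely, by \emph{level $j$} edges of weight $L_j=2^{j-1}/\epsilon$.

Every such edge $e$ is forced. A detour using a higher level has length at least $2L_j$. Any other detour must pass between the two children of $\nu$ on a level $j$ edge $f\neq e$. Besides $f$, it contains a subpath between two distinct vertices whose numbers are multiples of $2^j$. That subpath has length at least $2^j$ if it stays on one strand, and at least $L_1=1/\epsilon\geq2^j$ otherwise. So the detour has length at least $L_j+2^j>(1+\epsilon)L_j$.

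Each level has total weight $n2^{m-j}(D/2)^2L_j=n2^mD^2/(8\epsilon)$. For large $n$ we have $\MST\leq2n2^mD$. So the forced edges weigh at least $\frac{mD}{16\epsilon}\cdot\MST$.

For the treewidth, take a copy of the binary tree for each $b$, and join consecutive roots. At a node $\nu$ of height $j\geq0$ in copy $b$, the bag holds the vertices on strands below $\nu$ whose numbers are multiples of $2^j$ in $[(b-1)D,bD]$. Every edge lies in a bag. The bags holding a given vertex are connected, since $2^m$ divides $D$. Each bag has size $D+2^j\leq k$.
\qed
\end{proof}

The next construction repeatedly substitutes a gadget for the edges of a path, as in~\cite{LS}. The new ingredient is a gadget that gains the factor $\log s$.

\begin{lemma}\label{lem:chords}
Let $s\geq2$ be a power of two, and let $1/\epsilon\geq100s$ be an integer. Some graph of treewidth at most $24s^2$ has forced edges of weight $\Omega(\epsilon^{-2}\log s)\cdot\MST$.
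\end{lemma}
\begin{proof}
Put
\[
n=8s^2,\qquad\theta=\frac1{2s},\qquad\eta=\frac{2\epsilon}{\theta\ln(1/\theta)}<\frac12,\qquad\varphi(t)=\min(t,t^{1-\eta}).
\]
The function $\varphi$ is increasing and concave, with $\varphi(0)=0$. Since $n\leq(2s)^3$, for $0\leq t\leq n$ we have
\begin{equation}\label{eq:phi}
t\geq\varphi(t)\geq n^{-\eta}t\geq e^{-12s\epsilon}t\geq0.88\,t .
\end{equation}

The gadget has as vertices the multiples of $\epsilon$ in $[0,n]$, with \emph{terminals} $0$ and $n$. An edge from $x$ to $x+t$ has \emph{span} $t$ and weight $\varphi(t)$. We include all the edges of span $\epsilon$, called \emph{path edges}. We also use the $s\log s$ spans $t=2^ia$, for integers $1\leq i\leq\log s$ and $s\leq a<2s$. For each of these we include the \emph{chords} from $x$ to $x+t$, where $x$ runs over the multiples of $\epsilon t$ in $[0,n-t]$.

A chord span satisfies $1/\theta\leq t\leq n/4$, and any two spans $t'<t$ satisfy $t'\leq(1-\theta)t$. By~\eqref{eq:phi}, the chords of each span weigh at least $n/(2\epsilon)$ in total.

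We claim that a chord $e$ of span $t$ is forced, even if the gadget is attached at its terminals to another graph. There are four kinds of detour.
\begin{enumerate}
\item The detour leaves the gadget. Its parts inside the gadget then have total span at least $n-t\geq3t$, and so weigh more than $2\varphi(t)$.
\item It uses a longer chord. That chord weighs at least $(1+\theta)^{1/2}\varphi(t)$, which exceeds $(1+\epsilon)\varphi(t)$ because $\theta\geq50\epsilon$.
\item It stays inside and uses another chord of span $t$. That chord is shifted from $e$ by at least $\epsilon t$, so the other edges of the detour have total span at least $2\epsilon t$. The detour weighs at least $\varphi(t)+1.76\,\epsilon t>(1+\epsilon)\varphi(t)$.
\item It stays inside and uses only smaller spans. These are at most $(1-\theta)t$ each, and their sum is at least $t$. By monotonicity and concavity of $\varphi$, and since $\theta t\geq1$, the detour weighs at least
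\[
\varphi((1-\theta)t)+\varphi(\theta t)\geq(1-\theta+\theta^{1-\eta})\,\varphi(t)\geq(1+\eta\theta\ln(1/\theta))\,\varphi(t)=(1+2\epsilon)\,\varphi(t).
\]
\end{enumerate}
This proves the claim. By~\eqref{eq:phi}, the distance between the terminals is $n/\kappa$ for some $\kappa\in[1,e^{12s\epsilon}]$.

Start from a single path edge of weight $1$, and perform $p=\lceil1/(s\epsilon)\rceil$ rounds. In each round, replace every path edge by a copy of the gadget, scaled so that the distance between its terminals is the weight of that edge. Such a replacement does not change the length of a shortest detour for any existing chord, so all chords stay forced.

After round $i$, the path edges form a spanning path of weight $\kappa^i$, and the chords added in that round weigh at least $\kappa^i s\log s/(2\epsilon)$. In the end $\MST\leq\kappa^p\leq e^{13}$, and the chords weigh at least $\log s/(2\epsilon^2)$.

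The gadget has a path decomposition whose $i$th bag holds the vertices with fractional part $0$, $i\epsilon$ or $(i+1)\epsilon$, for $0\leq i<1/\epsilon$; here we use that chord spans are integers. Each bag has at most $3n+1$ vertices and holds both terminals. So we can attach the decomposition of each new copy to a bag holding the edge it replaces. The final treewidth is at most $3n=24s^2$.
\qed
\end{proof}

\section{Conclusion and Further Work}

For $\epsilon\leq1/2$, the optimal lightness is now known up to absolute constants for pathwidth $k\geq2$, and for treewidth or minor density $k\geq4$. The greedy algorithm attains it in every case. We have not tried to optimize the constants.

Two cases remain open. For treewidth three, our results only place the answer between $\Omega(1/\epsilon)$ and $O(1/\epsilon^2)$. For $K_r$-minor-free graphs with $\epsilon>1/(r\sqrt{\log r})$, there is still a gap of up to $O(\sqrt{\log r})$. The graphs of Lemma~\ref{lem:strands} have clique minors as large as their minor density, up to a constant. To close the gap, one must decide at how many scales a $K_r$-minor-free graph can approach the Kostochka--Thomason density at once.

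\end{document}
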